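\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{Remark}[theorem]{Remark}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ra}{\mathsf{a}}
\newcommand{\rb}{\mathsf{b}}
\newcommand{\re}{\mathsf{e}}
\newcommand{\rk}{\mathsf{k}}
\newcommand{\rt}{\mathsf{t}}
\newcommand{\ru}{\mathsf{u}}
\newcommand{\rx}{\mathsf{x}}
\newcommand{\rQ}{\mathsf{Q}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\supp}{supp}

\title{Error terms in Furstenberg's slicing Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
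\maketitle

\begin{abstract}
Let $F$ be a product of two deleted digit sets in multiplicatively independent bases, let $s=\dim_H F$, and write $\cN_r$ for the covering number at scale $r$. We prove that if $s>1$ then, for some $c>0$, every line $\ell$ not parallel to the axes satisfies
$$\cN_r(F\cap \ell)\leq r^{-(s-1)}\exp\Big(O\big((\log \tfrac1r)^{1-c}\big)\Big).$$
If $s<1$, and more generally if $F$ is a Bedford-McMullen carpet with independent exponents and star dimension less than one, then
$$\cN_r(F\cap \ell)\leq \exp\left(O\left(\frac{\log (1/r)}{(\log\log (1/r))^{c}}\right)\right).$$
This provides error terms in the slicing Theorem of Shmerkin and Wu, and new bounds for integers with restricted digits in two bases.
\end{abstract}

\section{Introduction}
\subsection{Background and main results}
For an integer $n\geq2$ let $T_n(x)=nx \bmod 1$. Two integers $m,n\geq 2$ are called independent, written $m\not\sim n$, when $\log m/\log n$ is irrational. A family of conjectures of Furstenberg expresses the principle that digits in independent bases should be unrelated. The slicing Conjecture of \cite{Fur70} belongs to this family. It was settled by Shmerkin and, independently, by Wu, and a third proof is due to Austin \cite{Austin}. We write $\ell_{u,t}$ for the line $y=ux+t$.

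\begin{theorem}\cite{Shmerkin,Wu}\label{thm:SW}
Let $m\not\sim n$, and let $X_1,X_2\subseteq[0,1]$ be closed sets, invariant under $T_m$ and $T_n$ respectively. Then for all $u\neq0$ and $t\in\mathbb{R}$,
$$\dim_H\big((X_1\times X_2)\cap \ell_{u,t}\big)\leq\max\{0,\ \dim_H X_1+\dim_H X_2-1\}.$$
\end{theorem}

The basic examples are deleted digit sets, whose products are special cases of Bedford-McMullen carpets. The carpet with exponents $m,n$ and non-empty digit set $D\subseteq\{0,\dots,m-1\}\times\{0,\dots,n-1\}$ is
$$F=\Big\{\Big(\sum_{i\geq1}x_im^{-i},\ \sum_{i\geq1}y_in^{-i}\Big):\ (x_i,y_i)\in D\Big\}.$$
We call $F$ a \emph{product carpet} if $D=D_1\times D_2$. Let $\dim^*$ denote Furstenberg's star dimension, also known as Assouad dimension. On product carpets it agrees with $\dim_H$. For carpets with $m\not\sim n$, Algom \cite{Algom} bounded the dimension of every oblique slice by $\max\{0,\dim^*F-1\}$, and Algom and Wu \cite{AW} obtained smaller bounds for Hausdorff and packing dimension. Recently Shmerkin and Usuki \cite{SU} extended Theorem \ref{thm:SW} to non-homogeneous self-similar sets under a Diophantine condition.

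All of these are statements about exponents. Let $\cN_r(A)$ be the least number of sets of diameter at most $r$ that cover $A$. For a product carpet of dimension $s$, they give
\begin{equation}\label{eq:known}
\cN_r(F\cap\ell_{u,t})\leq r^{-\max\{0,s-1\}-o(1)},
\end{equation}
with no rate for the $o(1)$ term. The unspecified factor matters: when $s<1$ it is the entire bound. For $s<1$, Yu \cite{Yu} showed that slices branch only along a set of scales of density zero, and he obtained a rate when $s$ is sufficiently small. To our knowledge, no rate has been established beyond that range.

The purpose of this paper is to supply error terms in \eqref{eq:known} for every $s\neq1$. Our bounds hold for the whole $r$-neighbourhood $\ell^{(r)}$ of a line $\ell$.

\begin{theorem}\label{thm:main}
Let $F$ be a Bedford-McMullen carpet with exponents $m\not\sim n$. There is $c=c(F)>0$, and for each $K>1$ there is $C=C(F,K)$, such that the following holds for all $0<r<1/100$ and all lines $\ell=\ell_{u,t}$ with $K^{-1}\leq|u|\leq K$.
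\begin{enumerate}
\item If $F$ is a product carpet and $s=\dim_H F>1$, then
$$\cN_r\big(F\cap\ell^{(r)}\big)\leq r^{-(s-1)}\exp\Big(C\big(\log\tfrac1r\big)^{1-c}\Big).$$
\item If $\dim^*F<1$, then
$$\cN_r\big(F\cap\ell^{(r)}\big)\leq \exp\left(\frac{C\log (1/r)}{(\log\log (1/r))^{c}}\right).$$
\end{enumerate}
\end{theorem}

We make three comments. First, part (1) is a power saving in the number of scales, valid for every slope and intercept. Some unbounded factor is necessary. Indeed, for the product of the central Cantor sets of ratios $1/4$ and $1/3$, Nazarov, Peres and Shmerkin \cite{NPS} found oblique directions in which the natural measure has a singular projection, and this rules out a bound $O(r^{-(s-1)})$. For almost every slope our proof does give such a bound (Remark \ref{rem:typical}).

Secondly, part (2) applies to all $X_1,X_2$ as in Theorem \ref{thm:SW} with $\dim_HX_1+\dim_HX_2<1$. Such sets have equal Hausdorff and box dimensions \cite{Fur67}. So for large $l$ their product lies in a product carpet with exponents $m^l,n^l$ and dimension less than one.

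Finally, we do not treat the critical case $s=1$, or non-product carpets with $\dim^*F\geq1$. The constants in part (1) come from an argument by contradiction and are not computed. Part (2) is not claimed to improve Yu's rate for very small $s$.

Theorem \ref{thm:main} has the following arithmetic consequence. The corresponding bounds with an unspecified factor $N^{o(1)}$ follow from the work of Glasscock, Moreira and Richter \cite{GMR}; see also Burrell and Yu \cite{BY}.

\begin{Corollary}\label{cor:integers}
Let $m\not\sim n$. Let $A$ and $B$ be the sets of non-negative integers whose digits in base $m$, respectively $n$, lie in given sets $D_1$ and $D_2$, both containing $0$. Put $s=\frac{\log|D_1|}{\log m}+\frac{\log|D_2|}{\log n}$. There are $c,C>0$ such that for all $N>100$:
\begin{enumerate}
\item If $s>1$, then
$$|A\cap B\cap[0,N)|\leq N^{s-1}e^{C(\log N)^{1-c}}\quad\text{and}\quad |(A+B)\cap[0,N)|\geq Ne^{-C(\log N)^{1-c}}.$$
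\item If $s<1$, then $|A\cap B\cap[0,N)|\leq N^{C/(\log\log N)^c}$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Choose $m^I\in[N,mN)$ and $n^J\in[N,nN)$. The map $(a,b)\mapsto(a/m^I,b/n^J)$ sends the pairs in $A\times B$ with $a,b<N$ to $1/(mnN)$-separated points of the carpet with digit set $D_1\times D_2$. The equations $a=b$ and $a+b=h$ become lines of slope $\pm m^I/n^J$, so Theorem \ref{thm:main} bounds their numbers of solutions. For the sumset, note that at least a constant multiple of $N^s$ pairs have $a,b<N/2$.
\end{proof}

For example, with $D_1=D_2=\{0,1\}$, part (1) applies to the bases $3,4$ and part (2) to the bases $4,5$.

\subsection{Sketch of the proof of Theorem \ref{thm:main}}
Let $m>n$ and $\theta=\log n/\log m$. Magnifying an approximate square of level $k$ turns a line of slope $u$ into one of slope $u_k=um^{\{k\theta\}}$. By Baker's Theorem, the first $T$ of these slopes are well distributed at a resolution polynomial in $1/T$. Hence an estimate that involves about $\log T$ consecutive scales, and holds outside a small set of slopes, can be applied at most times $k<T$. Using this rotation to pass from typical slopes to all slopes goes back to \cite{Fur70} and underlies \cite{PS,NPS}. Baker's Theorem plays a similar role in \cite{BLMV,Yu}.

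For part (2) we follow a single branch of the slice. If it splits soon after time $k$, then its next $w$ digits confine $u_k$ to the directions in which other points of $F$ are seen. They therefore reveal about $(1-\dim^*F)w$ digits of $u_k$. If this happens in nearly every window of length $w$, the same information is revealed repeatedly, and the entropy per digit drops by a definite amount when the window is lengthened. Only boundedly many such drops are possible, so the splitting times lie in a Cantor-like set. This is a finitary form of Wu's argument \cite{Wu}, with a telescoping sum of entropies in place of Sinai's factor Theorem.

For part (1) we project the natural measure on $F$ along lines of slope $u$. We show that for most $u$ its density changes by an exponentially small amount, \emph{uniformly in the intercept}, between the resolutions $n^{-N}$ and $n^{-N-1}$. In $L^2$ this is classical. Suppose that the uniform estimate fails for many slopes, and let $w$ be a small multiple of $N$. Then:
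\begin{enumerate}
\item[(i)] Each offending line meets a nearly maximal number of squares of level $N-w$ that magnify it to a line which is exceptional for the $L^2$ estimate at resolution $n^{-w}$.
\item[(ii)] The later digits of such a square, together with the magnified line, leave many digits of the slope undetermined.
\item[(iii)] Two nearby lines with the same magnification in the same square differ in intercept by the difference of their slopes times the $x$-coordinate of the square. So the intercepts are almost invariant under adding a dilate of the slice.
\end{enumerate}
By Shmerkin's inverse Theorem, (iii) forces the intercepts to have almost full dimension, which contradicts (i). The resampling used for (iii) comes from the entropy form of the Balog-Szemer\'edi-Gowers Theorem \cite{Tao}. The idea of converting variation in slope into variation in intercept by magnification appears in \cite{AHW}.

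\medskip
\noindent\textbf{Organization} Section \ref{sec:pre} collects the tools we need. Part (2) of Theorem \ref{thm:main} is proved in Section \ref{sec:two}, and part (1) in Section \ref{sec:one}.

\medskip
\noindent\textbf{Notation} From now on, logarithms and entropies are in base $n$ unless another base is shown. For $a\in\mathbb{R}$ we put $a|_j=\lfloor n^ja\rfloor$. Implicit constants may depend on $F$ and on the range of slopes, but not on the line or the scale.

\section{Preliminaries}\label{sec:pre}
\subsection{Bedford-McMullen carpets and approximate squares}\label{sec:squares}
After exchanging the coordinates we may take $m>n$. Put $\theta=\log n/\log m$ and $\kappa(k)=\lfloor\theta k\rfloor$. The reflection $x\mapsto1-x$ maps $F$ to a carpet of the same kind, so we consider only positive slopes. Let $\Pi_2D$ be the set of second coordinates of $D$, and let $a_{\max}$ be the largest number of elements of $D$ in one row. The only fact we need about star dimension is Mackay's formula \cite{Mackay},
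\begin{equation}\label{eq:Mackay}
\dim^*F=\frac{\log a_{\max}}{\log m}+\frac{\log|\Pi_2D|}{\log n}.
\end{equation}

An \emph{approximate square} of level $k$, or simply a square, is a pair of words
$$Q=(x_1\dots x_{\kappa(k)};\ y_1\dots y_k)$$
with $y_i\in\Pi_2D$ for all $i$, and $(x_i,y_i)\in D$ for $i\leq\kappa(k)$. We identify $Q$ with the closed rectangle with sides $m^{-\kappa(k)}$ and $n^{-k}$ whose lower left corner is $z_Q=(\sum x_im^{-i},\sum y_in^{-i})$. Let $\cQ_k$ be the set of squares of level $k$. They have disjoint interiors, they cover $F$, and each of them meets $F$. Truncating the words gives the ancestor $Q_i\in\cQ_i$ for $i\leq k$.

Let $\pi_u(x,y)=y-ux$. \emph{Magnifying} $Q\in\cQ_k$ means mapping it onto $[0,1]^2$ by an affine map with positive diagonal linear part. This takes $\ell_{u,t}$ to $\ell_{u_k,t_Q}$, where
\begin{equation}\label{eq:magnify}
u_k=u\,m^{\{k\theta\}},\qquad t_Q=n^k(t-\pi_uz_Q).
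\end{equation}
Every square in $\cQ_T$ within $O(n^{-T})$ of $\ell$ meets one of $O(1)$ lines parallel to $\ell$. So, to prove Theorem \ref{thm:main}, it suffices to bound the number of squares in $\cQ_T$ that meet a line, where $n^{-T}$ is comparable to $r$.

\subsection{Entropy}
All our random variables take finitely many values. We write $H$ for entropy and $I$ for mutual information. We use the chain rule freely, as well as the concavity of conditional entropy as a function of the joint law. Conditioning on an extra variable that takes $O(1)$ values, given the others, changes these quantities by $O(1)$.

For random variables $\rx,\re$ and a probability measure $\lambda$, put
$$\KL(\rx\mid\re\,\|\,\lambda)=\mathbb{E}\log\frac{\mathbb{P}(\rx\mid\re)}{\lambda(\rx)}.$$
This does not increase if the same map is applied to $\rx$ and to $\lambda$. If $\lambda$ is uniform on a set $\Xi$ containing the values of $\rx$, it equals $\log|\Xi|-H(\rx\mid\re)$.

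\subsection{Distribution of the slopes}
\begin{Lemma}\label{lem:Baker}
There is $\beta\geq1$ such that for all integers $T\geq2$ and all arcs $I\subseteq\mathbb{R}/\mathbb{Z}$ with $|I|\geq T^{-1/\beta}$,
$$\#\{0\leq k<T:\ k\theta\in I\}=O(T|I|).$$
\end{Lemma}
\begin{proof}
By Baker's Theorem \cite{Baker} there are $c_0>0$ and $\beta\geq1$ with $|q\theta-p|\geq c_0q^{-\beta}$ for all integers $p$ and $q\geq1$. Dirichlet's Theorem gives coprime $p,q$ with $1\leq q\leq T$ and $|q\theta-p|\leq1/T$. Hence $1/q=O(T^{-1/\beta})$. For $k<T$ we have $|k\theta-kp/q|\leq1/q$, so among any $q$ consecutive such $k$ at most $q|I|+3$ are counted. The total is at most $2T|I|+6T/q$.
\end{proof}

\subsection{A uniform version of Theorem \ref{thm:SW}}
The next Lemma is known \cite{Shmerkin,Wu,Algom}. We recall how it follows from Theorem \ref{thm:SW}.

\begin{Lemma}\label{lem:uniform}
Let $F$ be a product carpet with $m\not\sim n$ and dimension $1+\gamma>1$. Let $\epsilon>0$ and $K>1$. For every line $\ell$ with slope in $[K^{-1},K]$, every ball $B$ of radius $R$, and every $0<r\leq R$,
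$$\cN_r\big(F\cap\ell^{(r)}\cap B\big)=O_\epsilon\big((R/r)^{\gamma+\epsilon}\big).$$
\end{Lemma}
\begin{proof}
For $R\leq 1$, the set $F\cap B$ is covered by $O(1)$ affine copies of $F$ of size comparable to $R$ and bounded distortion. So, after enlarging $K$, it suffices to show that $\ell$ meets $O_\epsilon(n^{(\gamma+\epsilon)k})$ squares of $\cQ_k$. Suppose not, and take lines and levels $k\to\infty$ along which the ratio tends to infinity.

For a square $P$ of level $i\leq k$, let $N(P)$ count its descendants in $\cQ_k$ that meet $\ell$. Choose $P$ to maximize $N(P)n^{(\gamma+\epsilon)i}$. Comparison with the square of level $0$ shows that $k-i\to\infty$. By maximality, $N(P')\leq n^{-(\gamma+\epsilon)j}N(P)$ for every descendant $P'$ of level $i+j\leq k$. Magnify $P$ and take a weak limit of the uniform measures on the corners of the $N(P)$ counted squares. The limit is carried by the intersection of $F$ with an oblique line, and gives mass $O(r^{\gamma+\epsilon})$ to balls of radius $r$. This contradicts Theorem \ref{thm:SW}.
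\end{proof}

The same bound holds, for $r\geq n^{-j}$, for the corners of the squares of level $j$ that lie within $O(n^{-j})$ of $\ell$. It also holds for the magnified descendants $j$ levels below any square. Indeed, in both cases the rectangles meet $F$ and have sides comparable to $n^{-j}$.

\subsection{An inverse Theorem}
We need the following part of Shmerkin's inverse Theorem. Here $\|\cdot\|_2$ is the $\ell^2$ norm of the masses of the atoms.

\begin{theorem}\cite[Theorem 2.1]{Shmerkin}\label{thm:inverse}
Given $\epsilon>0$ and $b_0$, there are an integer $b\geq b_0$ and $\epsilon'>0$ such that the following holds for all large $L$, with $M=Lb$. Let $\mu,\lambda$ be probability measures on $2^{-M}\mathbb{Z}\cap[0,1)$ with $\|\mu*\lambda\|_2\geq2^{-\epsilon'M}\|\mu\|_2$. After translating $\mu$ and $\lambda$, there are non-empty sets $A\subseteq\supp\mu$ and $B\subseteq\supp\lambda$, and integers $R_i',R_i''$ for $0\leq i<L$, such that:
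\begin{enumerate}
\item $\lambda(B)\geq2^{-\epsilon M}$.
\item Each dyadic interval of length $2^{-ib}$ meeting $A$ contains exactly $R_i'$ dyadic intervals of length $2^{-(i+1)b}$ meeting $A$. The same holds for $B$, with $R_i''$.
\item For each $i$, either $R_i''=1$ or $R_i'\geq2^{(1-\epsilon)b}$.
\end{enumerate}
\end{theorem}

We shall use it for random variables that are only approximately independent.

\begin{Lemma}\label{lem:flat}
Let $0<\gamma\leq1$ and $0<\eta<1$. There is $0<\epsilon<1$ such that for every $C_1\geq1$ there is $\delta_0>0$ with the following property, for all large $w$. Let $\lambda$ be a probability measure on $\mathbb{Z}\cap[-C_1n^w,C_1n^w]$, and let $\ra,\rx$ be integer valued random variables with $0\leq\ra<n^w$. Suppose that:
\begin{enumerate}
\item[(a)] Every atom of $\lambda$ has mass at most $n^{-(\gamma-\epsilon)w}$.
\item[(b)] $\cN_r(I\cap\supp\lambda)\leq C_1(|I|/r)^{\gamma+\epsilon}$ for all intervals $I$ and all $1\leq r\leq|I|$.
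\item[(c)] Both $\KL(\rx\mid\ra\,\|\,\lambda)$ and $\KL(\rx\mid\ra+\rx\,\|\,\lambda)$ are at most $\delta_0w$.
\end{enumerate}
Then $H(\ra)\geq(1-\eta)w$.
\end{Lemma}
\begin{proof}
Choose $\epsilon$ so that
\begin{equation}\label{eq:eps}
(\gamma+2\epsilon)\frac{1-\eta/2}{1-\epsilon}<\gamma-2\epsilon.
\end{equation}
Let $b,\epsilon'$ be given by Theorem \ref{thm:inverse}, with $b_0$ so large that $2C_1\leq2^{\epsilon b_0}$. Put $\delta_0=\eta\epsilon'/4$.

Suppose that $H(\ra)<(1-\eta)w$. Let $p$ and $p'$ be the laws of $\ra$ and $\ra+\rx$, and let
$$S=\{a:\ p(a)\geq n^{-(1-\eta/2)w}\}.$$
Then $|S|\leq n^{(1-\eta/2)w}$, and $p(S)\geq\eta/2$ by Markov's inequality. Consider
$$Z=\frac{\sqrt{p(\ra)\,p'(\ra+\rx)}\ \lambda(\rx)}{\mathbb{P}(\ra,\rx)}.$$
By (c), $\mathbb{E}(-\log Z)\leq\delta_0w$. By the Cauchy-Schwarz inequality $\mathbb{E}Z\leq1$, so the positive part of $\log Z$ has mean $O(1)$. Hence $\mathbb{E}(-\log Z;\ \ra\in S)\leq\delta_0w+O(1)$. With $f=1_S\sqrt p$, Jensen's inequality gives
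$$\|f*\lambda\|_2\geq\big\langle f*\lambda,\sqrt{p'}\big\rangle\geq\mathbb{E}(Z;\ \ra\in S)\geq\frac\eta2\,n^{-2(\delta_0w+O(1))/\eta}\geq n^{-\epsilon'w}\|f\|_2$$
for large $w$, since $\|f\|_2\leq1$.

Let $M=Lb$ be the least multiple of $b$ with $2^M>2C_1n^w$. Translate $f/\|f\|_1$ and $\lambda$, scale them by $2^{-M}$, and apply Theorem \ref{thm:inverse}. Since $\prod R_i'\leq|S|\leq2^{(1-\eta/2)M}$, at most $L(1-\eta/2)/(1-\epsilon)$ indices have $R_i''>1$. By (b), each $R_i''\leq2^{(\gamma+2\epsilon)b}$. Therefore
$$\log_2|B|\leq(\gamma+2\epsilon)\frac{1-\eta/2}{1-\epsilon}\,M+O(1).$$
On the other hand, (a) and $\lambda(B)\geq2^{-\epsilon M}$ give $\log_2|B|\geq(\gamma-2\epsilon)M-O(1)$. For large $w$ this contradicts \eqref{eq:eps}.
\end{proof}

\section{On the proof of Theorem \ref{thm:main} part (2)}\label{sec:two}
Let $\sigma=\dim^*F<1$. Fix a line $\ell$ of slope $u\in[K^{-1},K]$ and a large integer $T$. Call the squares of $\cQ_T$ that meet $\ell$ \emph{leaves}, and let $\mathcal{T}$ be the tree formed by the leaves and their ancestors. We may assume that there is a leaf. We will show that
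\begin{equation}\label{eq:goal2}
\log\#\{\text{leaves}\}=O\big(T/(\log T)^c\big),
\end{equation}
with $c>0$ depending only on $\sigma$. Put
$$R=\Big\lceil\frac{8}{1-\sigma}\Big\rceil,\qquad\eta=\frac{1-\sigma}{8R}.$$
Let $\mathcal{W}$ be the set of powers of $R$ in $[\sqrt{\log T},\,\beta^{-1}\log T]$, where $\beta$ is as in Lemma \ref{lem:Baker}. Let $L$ and $L'$ be its smallest and largest elements. Let $\mathcal{K}$ be the union of the intervals $[k,k+L')\subseteq[\sqrt T,T)$ with $L'\mid k$. For $w\in\mathcal{W}$, a \emph{$w$-window} is an interval $[k,k+w)\subseteq\mathcal{K}$ with $w\mid k$.

Descend in $\mathcal{T}$ through the levels $0,L,2L,\dots$ and finally $T$, each time choosing a descendant with the most leaves below it. This ends at a leaf $Q$. The number of leaves is at most the product of the numbers of choices along the way. Fix $z\in Q\cap\ell$.

Let $C_0$ bound the number of squares of level $j$ meeting a closed ball of radius $n^{-j}$, for all $j$. An $L$-window $[k,k+L)$ is \emph{active} if $Q_k$ has more than $C_0$ descendants of level $k+L$ in $\mathcal{T}$. A longer window is active if it contains an active $L$-window. Let $d(w)T$ be the total length of the active $w$-windows. Then $d$ is non-decreasing on $\mathcal{W}$, it is at most $1$, and
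\begin{equation}\label{eq:leaves}
\log\#\{\text{leaves}\}=O\big(T/L+\sqrt T+d(L)T\big).
\end{equation}
The main step is the following.

\begin{Proposition}\label{prop:porous}
Let $T$ be large in terms of $F$ and $K$. If $W$ and $R^{-R-1}W$ belong to $\mathcal{W}$, and $d(W)\geq1/\log T$, then
$$d(R^{-R-1}W)\leq(1-\eta)\,d(W).$$
\end{Proposition}

Proposition \ref{prop:porous} implies part (2). Starting from $W=L'$, we can apply it until either $d$ falls below $1/\log T$ or we have made $\frac{\log\log T}{2(R+1)\log R}-O(1)$ steps. In both cases $d(L)=O((\log T)^{-c})$ for some $c=c(\sigma)\in(0,1/2]$. Together with \eqref{eq:leaves}, this is \eqref{eq:goal2}.

\subsection{On the proof of Proposition \ref{prop:porous}}
\subsubsection{Digits that reveal the slope}
For a $w$-window $[k,k+w)$ let $\alpha_w(k)=\{k\theta\}|_w$. Let $\omega_w(k)$ be the triple of words consisting of the $x$-digits of $Q$ in the positions $(\kappa(k),\kappa(k+w)]$, the $y$-digits of $Q$ in the same positions, and the $y$-digits of $Q$ in the positions $(k,k+w]$. It takes $O(n^{3w})$ values.

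\begin{Lemma}\label{lem:reveal}
Suppose that $w,w/R\in\mathcal{W}$, that $[k,k+w)$ is a $w$-window, and that $[k,k+w/R)$ is active. Then $\alpha_w(k)$ lies in a set of $O(n^{\sigma w+w/R})$ integers that depends only on $\omega_w(k)$, $w$ and $u$.
\end{Lemma}
\begin{proof}
Let $[k',k'+L)\subseteq[k,k+w/R)$ be active. Some descendant of $Q_{k'}$ of level $k'+L$ in $\mathcal{T}$ misses the closed ball of radius $n^{-k'-L}$ about $z$. So there is a leaf $Q'$ with $Q_k'=Q_k$, and a point $z'\in Q'\cap\ell$, with $|z-z'|>n^{-k-w/R}$.

Magnify $Q_k$. The image of $z$ is determined by $\omega_w(k)$ up to $O(n^{-w})$. Since $k\geq\sqrt T$, we have $\kappa(k+w)\leq k$. Hence the $y$-digits of $Q'$ in the positions $(\kappa(k),\kappa(k+w)]$ are those of $Q$, and these are recorded in $\omega_w(k)$. By \eqref{eq:Mackay}, the image of $z'$ therefore lies in one of
$$a_{\max}^{\theta w+1}|\Pi_2D|^w=O(n^{\sigma w})$$
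rectangles of diameter $O(n^{-w})$ determined by $\omega_w(k)$. The two images lie on a line of slope $u_k=um^{\{k\theta\}}$, and their distance is at least $n^{-w/R}/m$. So each choice of rectangle determines $u_k$, and hence $\{k\theta\}$, up to $O(n^{-w+w/R})$.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:porous}}
Suppose that $d(R^{-R-1}W)>(1-\eta)d(W)$. For $w=R^{-i}W$ with $0\leq i\leq R$, let $\rk_w$ be the left endpoint of a $w$-window chosen uniformly among those contained in active $W$-windows. Put
$$\alpha=\alpha_w(\rk_w),\qquad\omega=\omega_w(\rk_w),\qquad h(w)=H(\omega)/w.$$
Then $0\leq h(w)\leq3+o(1)$, where $o(1)\to0$ as $T\to\infty$. We will show that
\begin{equation}\label{eq:drop}
h(Rw)\leq h(w)-\frac{1-\sigma}{2}\qquad\text{for }w=R^{-i}W,\ 1\leq i\leq R.
\end{equation}
Summing gives a total drop of at least $4$, which is the desired contradiction.

The variable $\rk_w$ is uniform on at least $T/(w\log T)$ integers in $[0,T)$. By Lemma \ref{lem:Baker}, each value of $\alpha$ has probability $O(n^{-w}w\log T)$. As $w\geq\sqrt{\log T}$, we get $H(\alpha)\geq w-o(w)$.

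Fewer than an $\eta$ proportion of the $(w/R)$-windows inside active $W$-windows are inactive. So $[\rk_w,\rk_w+w/R)$ is inactive with probability at most $R\eta$. Lemma \ref{lem:reveal} now gives
$$H(\alpha\mid\omega)\leq(\sigma+1/R+R\eta)w+O(1),$$
and therefore
\begin{equation}\label{eq:info}
H(\omega\mid\alpha)=H(\omega)-I(\alpha;\omega)\leq\big(h(w)-(1-\sigma)+1/R+R\eta+o(1)\big)w.
\end{equation}

Now write $\rk=\rk_{Rw}$. The triple $\omega_{Rw}(\rk)$ is the concatenation of the triples $\omega_w(\rk+jw)$ for $0\leq j<R$. For each $j$, the value $\alpha_w(\rk)$ determines $\alpha_w(\rk+jw)$ up to two possibilities. Moreover, the law of $\rk_w$ is the average over $j$ of the laws of $\rk+jw$. By the chain rule and concavity,
\begin{align*}
Rw\,h(Rw)&\leq H(\alpha_w(\rk))+\sum_{j=0}^{R-1}H\big(\omega_w(\rk+jw)\mid\alpha_w(\rk+jw)\big)+O(R)\\
&\leq w+R\,H(\omega\mid\alpha)+O(R).
\end{align*}
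Substituting \eqref{eq:info},
$$h(Rw)\leq h(w)-(1-\sigma)+2/R+R\eta+o(1).$$
Since $2/R+R\eta\leq3(1-\sigma)/8$, this proves \eqref{eq:drop}. \hfill$\Box$

\section{On the proof of Theorem \ref{thm:main} part (1)}\label{sec:one}
Let $F=X_1\times X_2$ be a product carpet with digit set $D_1\times D_2$ and dimension $s=1+\gamma>1$. By splitting $X_1$ and $X_2$ into $O_K(1)$ rescaled copies of themselves, we may assume that the slope lies in $[1,m]$.

Let $\mu$ be the law of the point of $F$ whose digits are independent and uniform in $D_1$ and $D_2$, and let $\nu_u=\pi_u\mu$. Each $Q\in\cQ_k$ gives the initial digits of this point with the same probability $p_k$, and $n^{-sk}\leq p_k\leq mn^{-sk}$. With $\Lambda(t)=\max\{0,1-|t|\}$, define
$$f_{u,k}(t)=n^k\int\Lambda\big(n^k(t-\pi_uz)\big)\,d\mu(z),\qquad g_{u,k}=f_{u,k+1}-f_{u,k}.$$
Thus $f_{u,k}$ is the density of $\nu_u$ at resolution $n^{-k}$. Conditioning on the initial digits, we get, in the notation of \eqref{eq:magnify},
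\begin{equation}\label{eq:decomp}
g_{u,k+j}(t)=p_kn^k\sum_{Q\in\cQ_k}g_{u_k,j}(t_Q).
\end{equation}
Only squares with $t_Q=O(1)$ contribute. Each of them gives $\nu_u$-mass $p_k$ to an interval of length $O(n^{-k})$ about $t$. Hence
\begin{equation}\label{eq:count}
\#\{Q\in\cQ_k:\ t_Q=O(1)\}=O\big(n^{\gamma k}\|f_{u,k}\|_\infty\big).
\end{equation}
By Lemma \ref{lem:uniform}, for every $\epsilon>0$ and uniformly for $u$ in compact subsets of $(0,\infty)$, we also have
\begin{equation}\label{eq:apriori}
\#\{Q\in\cQ_k:\ t_Q=O(1)\}=O_\epsilon\big(n^{(\gamma+\epsilon)k}\big),\qquad\|f_{u,k}\|_\infty=O_\epsilon(n^{\epsilon k}).
\end{equation}
Part (1) rests on the following estimate.

\begin{theorem}\label{thm:key}
There is $0<c<1$ such that for all large $N$ the set
$$E_N=\{u\in[1,m^2]:\ \|g_{u,N}\|_\infty>n^{-cN}\}$$
can be covered by $n^{(1-c)N}$ intervals of length $n^{-N}$.
\end{theorem}

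Let us deduce part (1) of Theorem \ref{thm:main}. Fix $u\in[1,m]$ and a large $T$. Put $j=\lfloor\beta^{-1}\log T\rfloor$ and $M_k=\max_{i\leq k}\|f_{u,i}\|_\infty$. Then $M_0\leq1$, and $M_{k+1}\leq nM_k$ for every $k$. If $u_k\notin E_j$, then \eqref{eq:decomp} and \eqref{eq:count} give $\|g_{u,k+j}\|_\infty=O(n^{-cj}M_k)$, and so
$$M_{k+j+1}\leq\big(1+O(n^{-cj})\big)M_{k+j}.$$
By Theorem \ref{thm:key} and Lemma \ref{lem:Baker}, $u_k\in E_j$ for only $O(Tn^{-cj})$ values of $k<T$. Therefore
$$\log M_T=O(j+Tn^{-cj})=O(T^{1-c/\beta}).$$
By \eqref{eq:count}, any line of slope $u$ meets $O(n^{\gamma T}M_T)$ squares of $\cQ_T$, as required.

\begin{Remark}\label{rem:typical}
\emph{The set $\limsup E_N$ has Hausdorff dimension at most $1-c$. For $u\in[1,m^2]$ outside it, $f_{u,N}$ converges uniformly. For such $u$ the measure $\nu_u$ has a continuous density, so $\pi_uF$ has non-empty interior and $\cN_r(F\cap\ell_{u,t}^{(r)})=O_u(r^{-(s-1)})$ for all $t$.}
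\end{Remark}

\subsection{On the proof of Theorem \ref{thm:key}}
\subsubsection{Preliminaries}
Suppose that Theorem \ref{thm:key} is false. Then along a sequence $N\to\infty$ there are $n^{-N}$-separated sets $U\subseteq[1,m^2]$, and numbers $t(u)$ for $u\in U$, such that
\begin{equation}\label{eq:contra}
|U|\geq n^{N-o(N)},\qquad|g_{u,N}(t(u))|\geq n^{-o(N)}.
\end{equation}
All $o(N)$ terms are uniform in $u$, and $N$ is always assumed large. For $u\in U$, the number $t_Q$ refers to the line $\ell_{u,t(u)}$.

We fix constants in the following order. Let $\eta=\gamma/12$, and let $\epsilon$ be given by Lemma \ref{lem:flat}. Let $C_1$ be a large constant, depending only on $F$ and $\epsilon$, which will come from Lemma \ref{lem:uniform}. Let $\delta_0$ be the corresponding constant of Lemma \ref{lem:flat}. Put
\begin{equation}\label{eq:delta}
\delta=\frac{\gamma}{200}\min\{\delta_0,\ \epsilon/4,\ \eta\}.
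\end{equation}
Finally, define the scales
$$w=\lfloor\gamma\delta N/100\rfloor,\qquad w'=\lfloor\epsilon w/2\rfloor,\qquad k=N-w,\qquad\tau=\lfloor N/10\rfloor.$$
Since $w$ is comparable to $N$, every $o(N)$ term is also $o(w)$.

\subsubsection{Exceptional lines}
The first Lemma is the classical Fourier proof of Marstrand's projection Theorem; see \cite{Mattila}.

\begin{Lemma}\label{lem:L2}
Let $\mathcal{B}$ be the set of $(u,t)\in[1,m^2]\times\mathbb{R}$ with $|g_{u_k,w}(t)|\geq n^{-\gamma w/40}$. Then the pair $(u|_w,t|_w)$ takes at most $n^{(2-\gamma/3)w}$ values on $\mathcal{B}$.
\end{Lemma}
\begin{proof}
Balls of radius $r$ have $\mu$-measure $O(r^{1+\gamma})$. So $\mu$ has finite energy of order $1+\gamma/2$, that is,
$$\int_{\mathbb{R}^2}|\widehat\mu(\zeta)|^2|\zeta|^{\gamma/2-1}d\zeta<\infty.$$
Let $V=[1/2,2m^3]$. Since $\widehat{\nu_v}(y)=\widehat\mu(-vy,y)$, a change of variables gives
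$$\int_V\int_{\mathbb{R}}|\widehat{\nu_v}(y)|^2|y|^{\gamma/2}\,dy\,dv<\infty.$$
Now $\widehat{g_{v,w}}(y)=\widehat{\nu_v}(y)\widehat\psi(n^{-w}y)$, where $\psi(t)=n\Lambda(nt)-\Lambda(t)$ has integral zero. Thus $|\widehat\psi(y)|^2=O(|y|^{\gamma/2})$, and Plancherel's Theorem gives
$$\int_V\int_{\mathbb{R}}|g_{v,w}(t)|^2\,dt\,dv=O(n^{-\gamma w/2}).$$
So the part of $V\times\mathbb{R}$ where $|g_{v,w}(t)|\geq\frac12n^{-\gamma w/40}$ has area $O(n^{-\gamma w/2+\gamma w/20})$.

By \eqref{eq:apriori}, $g_{v,w}(t)$ is Lipschitz in $(v,t)$ with constant $O(n^{(1+\gamma/40)w})$. Hence for each $(u,t)\in\mathcal{B}$, the set above contains a disc about $(u_k,t)$ whose radius is a constant multiple of $n^{-(1+\gamma/20)w}$. As $u_k/u$ is a constant in $[1,m)$, comparing areas bounds the number of values by
$$O\big(n^{(2-\gamma/2+\gamma/20+\gamma/10)w}\big)\leq n^{(2-\gamma/3)w}.\qedhere$$
\end{proof}

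\begin{Lemma}\label{lem:Z}
After discarding at most half of $U$, there is for each $u\in U$ a set $\cZ_u\subseteq\cQ_k$ such that:
\begin{enumerate}
\item $|\cZ_u|\geq n^{\gamma k-o(N)}$, and $t_Q=O(1)$ for all $Q\in\cZ_u$.
\item For $Q\in\cZ_u$, the integer $t_Q|_w$ lies in a set of at most $n^{(1-2\eta)w}$ elements that depends only on $u|_w$.
\item A square $Q\in\cZ_u$ is determined by $u$ and by the digits of $Q$ that do not belong to $Q_\tau$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\cZ_u=\{Q\in\cQ_k:(u,t_Q)\in\mathcal{B}\}$, and apply \eqref{eq:decomp} with $j=w$. By \eqref{eq:apriori}, the squares outside $\cZ_u$ contribute at most $n^{o(N)-\gamma w/40}$ in total. This is negligible compared with \eqref{eq:contra}. Each square of $\cZ_u$ contributes at most $n^{-\gamma k+o(N)}$. This proves (1).

By Lemma \ref{lem:L2}, at most $n^{(1-\gamma/6)w}$ values of $u|_w$ occur in $\mathcal{B}$ together with more than $n^{(1-\gamma/6)w}$ values of $t|_w$. They account for $O(n^{N-\gamma w/6})$ elements of $U$, which we discard. This gives (2).

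Suppose that two distinct squares $Q,Q'\in\cZ_u$ have the same digits after level $\tau$. Then $(x,y)=z_{Q_\tau}-z_{Q'_\tau}$ is non-zero and $|y-ux|=O(n^{-k})$. Each coordinate of this vector is either zero or at least $n^{-\tau}$ in absolute value. Hence $x\neq0$, and $u$ is within $O(n^{\tau-k})$ of $y/x$. There are $O(n^{4\tau})$ possible vectors, so this happens for $O(n^{5\tau+w})$ elements of $U$. Discarding these gives (3).
\end{proof}

Let $\ru$ be uniform in $U$ and, given $\ru$, let $\rQ$ be uniform in $\cZ_\ru$. For $i\leq k$ write $\rt_i=t_{\rQ_i}$; these variables are all $O(1)$. Let $\xi_j$ consist of the digits of $\rQ$ that do not belong to $\rQ_{k-j}$. Put
$$Y=\rt_k|_w,\qquad\cF_j=(\ru|_j,\ \xi_j).$$
Note that $\cF_{j+1}$ determines $\cF_j$.

\subsubsection{The choice of a scale}
\begin{Lemma}\label{lem:scale}
There is an integer $j$ with $w\leq j\leq k$ such that
$$I(Y;\ \ru|_{j+w}\mid\cF_j)\leq\delta w\qquad\text{and}\qquad H(\ru|_{j+w'}\mid\cF_j)\geq\gamma w'/25.$$
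\end{Lemma}
\begin{proof}
Let $J=k-\tau$. By parts (1) and (3) of Lemma \ref{lem:Z},
$$H(\xi_J\mid\ru)=H(\rQ\mid\ru)\geq\gamma k-o(N).$$
Counting words gives $H(\xi_J)\leq(1+\gamma)J+O(1)$. Therefore $I(\ru;\xi_J)\leq J-\gamma\tau+o(N)$. Since $U$ is $n^{-N}$-separated and $|U|\geq n^{N-o(N)}$, we have $H(\ru|_J)\geq J-o(N)$. So the function $h(j)=H(\ru|_j\mid\xi_J)$ satisfies
$$h(J)\geq\gamma\tau-o(N).$$
Also $h(0)=O(1)$, and the increments of $h$ lie in $[0,1]$. As $3w\leq\gamma N/100$, it follows that
$$\sum_{j=w}^{J-w}\big(h(j+w')-h(j)\big)\geq w'\big(h(J)-3w-O(1)\big)\geq\frac{2\gamma}{25}Nw'.$$
Each term is at most $w'$, so at least $\gamma N/25$ of the terms are at least $\gamma w'/25$. The corresponding $j$ satisfy the second inequality of the Lemma, because $\xi_J$ determines $\xi_j$.

On the other hand, by telescoping,
$$\sum_{j=w}^{J-w}I(Y;\cF_{j+w}\mid\cF_j)=\sum_{j=w}^{J-w}\big(H(Y\mid\cF_j)-H(Y\mid\cF_{j+w})\big)\leq wH(Y)\leq2w^2.$$
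So the first inequality fails for at most $2w/\delta\leq\gamma N/50$ of these $j$. Some $j$ therefore satisfies both.
\end{proof}

Fix this $j$, and put $i=k-j$ and $\xi=\xi_j$. We split the line obtained by magnifying $\rQ_i$ into a coarse part $\cC$ and its next $w$ digits:
$$\cC=(\ru|_j,\ \rt_i|_j),\qquad\ra=\rt_i|_{j+w}-n^w(\rt_i|_j),\qquad\rb=\ru|_{j+w}-n^w(\ru|_j).$$
Both $\ra$ and $\rb$ are integers in $[0,n^w)$. Let $(x_\xi,y_\xi)$ be the corner of $\rQ$ after magnifying $\rQ_i$, and put $X=m^{\{i\theta\}}x_\xi\in[0,m]$. These are functions of $\xi$. By \eqref{eq:magnify},
\begin{equation}\label{eq:tk}
\rt_k=n^j(\rt_i-y_\xi+\ru X).
\end{equation}
Consequently, for some function $\phi$,
\begin{equation}\label{eq:Y}
Y=\ra+\rb X+\phi(\cC,\xi)+O(1).
\end{equation}
Since $\rt_k=O(1)$, equation \eqref{eq:tk} shows that $\cF_j$ determines $\cC$ up to $O(1)$ possibilities. Let $\rb^*=\lfloor\rb/n^{w-w'}\rfloor$ consist of the leading $w'$ digits of $\rb$. Lemma \ref{lem:scale} then becomes
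\begin{equation}\label{eq:two}
I(Y;\rb\mid\cC,\xi)\leq\delta w+O(1),\qquad H(\rb^*\mid\cC,\xi)\geq\gamma w'/25-O(1).
\end{equation}

Let $\Xi=\Xi(\cC)$ be the set of values that $\xi$ can take given $\cC$. By \eqref{eq:tk}, the corresponding corners $(x_\xi,y_\xi)$ lie within $O(n^{-j})$ of a line determined by $\cC$. By Lemma \ref{lem:uniform}, there is a number $h_0$ with
\begin{equation}\label{eq:Xi}
\log|\Xi|\leq h_0\ \text{ for every value of }\cC,\qquad\gamma j\leq h_0\leq\gamma j+o(N).
\end{equation}
Next, $(\cC,\ra,\rb)$ is a function of $(\ru,\rQ_i)$. So by Lemma \ref{lem:Z} and \eqref{eq:apriori},
\begin{equation}\label{eq:nearmax}
H(\xi\mid\cC,\ra,\rb)\geq H(\rQ\mid\ru)-H(\rQ_i\mid\ru)\geq\gamma j-o(N).
\end{equation}
Together, \eqref{eq:Xi} and \eqref{eq:nearmax} give $I(\xi;\rb\mid\cC)=o(N)$.

\subsubsection{Two lines through the same square}
Let $(\ra',\rb')$ be a conditionally independent copy of $(\ra,\rb)$ given $(\cC,\xi,Y)$. Put $v=\rb-\rb'$ and $\cG=(\cC,\rb,\rb')$. Both pairs satisfy \eqref{eq:Y}, so
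\begin{equation}\label{eq:sum}
\ra'=\ra+vX+O(1).
\end{equation}

\begin{Lemma}\label{lem:resample}
There is a value $G$ of $\cG$ for which $|v|\geq n^{w-w'}$ and
$$\Delta:=2h_0-H(\xi\mid\ra,\ \cG=G)-H(\xi\mid\ra',\ \cG=G)\leq150\,\delta w/\gamma.$$
\end{Lemma}
\begin{proof}
By conditional independence and \eqref{eq:two},
$$I(\rb';\xi\mid\cC,\ra,\rb)\leq I(\rb';\xi,Y\mid\cC)=I(\rb;\xi\mid\cC)+I(\rb;Y\mid\cC,\xi)\leq\delta w+o(N).$$
So \eqref{eq:nearmax} gives $H(\xi\mid\ra,\cG)\geq h_0-\delta w-o(N)$. By symmetry the same holds with $\ra'$ in place of $\ra$. Thus $\Delta$, as a function of $G$, has mean at most $3\delta w$. It is non-negative by \eqref{eq:Xi}.

Let $P$ be the probability that $|v|\geq n^{w-w'}$. Outside this event, $\rb'$ determines $\rb^*$ up to three possibilities. Using conditional independence and \eqref{eq:two} again,
$$Pw'+O(1)\geq H(\rb^*\mid\rb')\geq H(\rb^*\mid\cC,\xi,Y)\geq\gamma w'/25-\delta w-O(1).$$
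By \eqref{eq:delta} this gives $P\geq\gamma/50$. The mean of $\Delta$ on the event is therefore at most $150\delta w/\gamma$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:key}}
From now on we condition on $\cG=G$, so that $\Xi$ and $v$ are fixed. Lemma \ref{lem:resample} and \eqref{eq:delta} give
\begin{equation}\label{eq:Delta}
\Delta\leq\tfrac34\min\{\delta_0,\epsilon/4,\eta\}\,w,\qquad h_0-\Delta\leq H(\xi\mid\ra),\ H(\xi\mid\ra')\leq\log|\Xi|\leq h_0.
\end{equation}
Let $\rx=\lfloor vX\rfloor$, and let $\lambda$ be the image of the uniform measure on $\Xi$ under the same map $\xi\mapsto\lfloor vX\rfloor$. Since $|v|<n^w$, the measure $\lambda$ is supported in $[-C_1n^w,C_1n^w]$ provided $C_1\geq m+1$. We check the hypotheses of Lemma \ref{lem:flat}.

\medskip
\noindent\textbf{Hypothesis (a)} The corners $(x_\xi,y_\xi)$, $\xi\in\Xi$, lie within $O(n^{-j})$ of a line of bounded slope, and $1\leq|v|\leq n^j$. Those with a given value of $\lfloor vX\rfloor$ thus lie in a ball of radius $O(1/|v|)$. By Lemma \ref{lem:uniform}, their number is at most
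$$n^{o(N)}(n^j/|v|)^\gamma\leq n^{\gamma(j-w+w')+o(N)}.$$
Also $|\Xi|\geq n^{\gamma j-\Delta}$. So every atom of $\lambda$ has mass at most
$$n^{-\gamma w+w'+\Delta+o(N)}\leq n^{-(\gamma-\epsilon)w}.$$

\noindent\textbf{Hypothesis (b)} For $1\leq r\leq|I|$, apply Lemma \ref{lem:uniform} to the same corners, at the scales $r/|v|\geq n^{-j}$ and $O(|I|/|v|)$. This gives (b) with a constant that depends only on $F$ and $\epsilon$, and determines our choice of $C_1$.

\medskip
\noindent\textbf{Hypothesis (c)} By \eqref{eq:sum}, $\ra+\rx-\ra'=O(1)$. So $H(\xi\mid\ra+\rx)\geq H(\xi\mid\ra')-O(1)$. For both $\re=\ra$ and $\re=\ra+\rx$, \eqref{eq:Delta} gives
$$\KL(\rx\mid\re\,\|\,\lambda)\leq\log|\Xi|-H(\xi\mid\re)\leq\Delta+O(1)\leq\delta_0w.$$

Lemma \ref{lem:flat} now shows that $H(\ra)\geq(1-\eta)w$. However, $G$ determines $\ru|_w$ because $j\geq w$. By part (2) of Lemma \ref{lem:Z}, $Y$ then takes at most $n^{(1-2\eta)w}$ values. By \eqref{eq:Y}, $Y$ and $\xi$ determine $\ra$ up to $O(1)$ possibilities. Hence
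$$H(\ra)=H(\ra\mid\xi)+I(\ra;\xi)\leq(1-2\eta)w+\Delta+O(1)<(1-\eta)w.$$
This contradiction proves Theorem \ref{thm:key}, and with it part (1) of Theorem \ref{thm:main}. \hfill$\Box$

\end{document}
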